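# A short proof of the Chen–Fang–Shao moderate deviation theorems in Poisson approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fang and Shao bounded the relative error of the Poisson approximation to right tails, under local dependence and under size-bias coupling. We give a short, self-contained proof of both theorems, with explicit constants. The main observation is that, for the test set $[r,\infty)$, the classical Stein factor $1/\lambda$ can be multiplied at the point $w$ by the Poisson conditional probability $P(Y\ge r\mid Y\ge w)$. The usual total variation argument then gives relative errors. A few more lines remove the cubic term from the local dependence bound.

## 1. Results

Throughout, $W$ is a non-negative integer-valued random variable with mean $\lambda\in(0,\infty)$, $Y$ is Poisson with mean $\lambda$, and $k\ge\lambda$ is an integer. Put
$$
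\xi=\frac{k-\lambda}{\sqrt\lambda},\qquad
D=\max_{1\le r\le k}\left|\frac{P(W\ge r)}{P(Y\ge r)}-1\right|.
$$

**Theorem 1 (local dependence).** *Let $W=\sum_i X_i$ be a finite or countable sum of indicators, with $p_i=EX_i$ and $p=\max_i p_i$. Suppose that each $X_i$ is independent of $\{X_j:j\notin B_i\}$, where, for a positive integer $m$ and all $i,j$,*
$$
|B_i|\le m,\qquad |\{i:j\in B_i\}|\le m .
$$
*Let $S=\sum_i\sum_{j\in B_i\setminus\{i\}}X_iX_j$, and suppose that $E(S\mid W)\le\delta W^2$ on $\{W\le\theta\}$ for some $\delta,\theta>0$. Put*
$$
\varepsilon=m^2\Big\{p(1+\xi^2)+\delta\lambda\Big(1+\xi^2+\frac{\xi^3}{\sqrt\lambda}\Big)\Big\}.
$$
*If $k\le\theta/(6m)$ and $\varepsilon\le1/432$, then*
$$
D\le432\,\varepsilon+8e^{-\theta/(2m)} .
$$

This is the main theorem of Chen, Fang and Shao [6, Theorem 2.1], with explicit constants. Their last term is $C(1\wedge\lambda^{-1})m^2e^{-c\theta/m}$. Ours is at most $8(1\wedge\lambda^{-1})e^{-\theta/(3m)}$, because $e^{-\theta/(6m)}\le e^{-\lambda}\le1\wedge\lambda^{-1}$. So their statement follows in full.

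Their second moderate deviation theorem [6, Theorem 2.3] is the following, again with explicit constants.

**Theorem 2 (size-bias coupling).** *Let $W^s$ be defined on the same space as $W$ and have the $W$-size-biased law, so that $E[Wu(W)]=\lambda Eu(W^s)$. Suppose that $W^s-W\in\{0,1,2\}$ and*
$$
P(W^s=W+2\mid W)\le\delta_1,\qquad P(W^s=W\mid W)\le\delta_2W .
$$
*If $(\delta_1+\delta_2\lambda)(1+\xi^2)\le1/64$, then $D\le64(\delta_1+\delta_2\lambda)(1+\xi^2)$.*

The same method shows that the cubic term in Theorem 1 is unnecessary.

**Theorem 3.** *In the setting of Theorem 1, put $\varepsilon'=m^2(p+\delta\lambda)(1+\xi^2)$. If $k\le\theta/(6m)$ and $\varepsilon'\le1/288$, then*
$$
D\le288\,\varepsilon'+16e^{-\theta/(2m)} .
$$

### Previous work

For independent indicators, results of this kind are due to Barbour, Holst and Janson [3], Chen and Choi [5], and Barbour, Chen and Choi [2]. To my knowledge, the only earlier proof of Theorems 1 and 2 is the one in [6]. It rests on six lemmas:

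- a series estimate;
- a set of Poisson tail inequalities;
- monotonicity and growth of the increments of the Stein solution, via an integral representation;
- a comparison of expectations;
- three weighted moment computations;
- a tail bound obtained from a graph colouring and the Bennett–Hoeffding inequality.

The error terms are then split at the levels $k$, $k+m$, $Cmk$ and $\theta$.

Tan, Lu and Xia [10] adapt that approach to scaled Poisson approximation. Liu and Xia [9] prove explicit bounds under different hypotheses, using supremum norms of differences of the Stein solution. For fixed $\lambda$ their Stein factors grow superexponentially in $k$, so they do not give the polynomial dependence on $\xi$ stated above. Čekanavičius and Vellaisamy [7] treat identically distributed 1-dependent summands by characteristic functions. Other non-uniform Stein factors can be found in Ernst and Swan [8].

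### What is new

The new contributions are the proof, the explicit constants, and Theorem 3. The proof is organised around the single weight
$$
g(w)=\frac1{P(Y\ge w\wedge k)} .
$$
A one-line covariance identity shows that $g/\lambda$ bounds the increments of every Stein solution we need, on both sides of its threshold. The weight is monotone by definition, and $Eg(Y)$ is a sum of hazard rates, which is bounded by a telescoping sum.

This replaces the series estimate, the integral representation and the three moment computations. In the local dependence argument only the split at $\theta$, which is part of the hypothesis, remains. The colouring and the Bennett–Hoeffding inequality are replaced by a one-step recursion, an idea of Arratia and Baxendale [1].

We keep the Stein equation and the neighbourhood decomposition of Chen [4]. From [6] we keep the idea of bounding the maximal tail ratio in terms of itself by summation by parts. No result from these papers is assumed.

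## 2. Three lemmas

Write $\pi_w=P(Y=w)$, $Q_w=P(Y\ge w)$, $\Delta f(w)=f(w+1)-f(w)$ and $E[U;A]=E[U\mathbf 1_A]$. The weight $g(w)=1/Q_{w\wedge k}$ is non-decreasing, and constant for $w\ge k$. For $w\ge1$ we have $w\pi_w=\lambda\pi_{w-1}$, and hence
$$
E[Y;Y\ge w]=\lambda Q_{w-1}=\lambda Q_w+w\pi_w. \tag{1}
$$

**Lemma 1 (the Stein factor).** *For each $1\le r\le k$ there is a bounded function $f$ such that*
$$
\lambda f(w+1)-wf(w)=1-\frac{\mathbf 1_{\{w\ge r\}}}{Q_r}\qquad(w\ge0), \tag{2}
$$
$$
\lambda|\Delta f(w)|\le\frac1{Q_{w\wedge r}}\le g(w)\qquad(w\ge1). \tag{3}
$$

*Proof.* Let $h(w)$ be the right side of (2), and let $F(w)=E[h(Y);Y<w]$. Since $Eh(Y)=0$,
$$
F(w)=1-Q_w\quad(w\le r),\qquad F(w)=\frac{1-Q_r}{Q_r}\,Q_w\quad(w\ge r).
$$
Put $f(0)=0$ and $f(w)=F(w)/(w\pi_w)$ for $w\ge1$. Then $\lambda f(w+1)=F(w+1)/\pi_w$, which gives (2). The function $f$ is bounded because $Q_w\le e^\lambda\pi_w$.

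Let $a_w=E(w-Y)_+$ and $b_w=E(Y-w)_+$. For $w\ge1$, (1) gives
$$
w\pi_w\cdot\lambda\Delta f(w)=wF(w+1)-\lambda F(w)=
\begin{cases}
a_w,& w<r,\\[2pt]
-(1-Q_r)\,b_w/Q_r,& w\ge r.
\end{cases} \tag{4}
$$
It also gives the covariance identity
$$
Q_wa_w+(1-Q_w)b_w=E\big[(Y-w)(\mathbf 1_{\{Y\ge w\}}-Q_w)\big]=w\pi_w. \tag{5}
$$
Both terms on the left are non-negative. Hence $a_w\le w\pi_w/Q_w$, and for $w\ge r$ also $(1-Q_r)b_w\le(1-Q_w)b_w\le w\pi_w$. Substituting in (4) proves (3). ∎

**Lemma 2 (the mean of the weight).** *Suppose that $\beta,\tau\ge0$ and*
$$
D\le\beta\,\frac k\lambda\,Eg(W)+\tau. \tag{6}
$$
*If $16\beta(1+\xi^2)\le1$, then $D\le16\beta(1+\xi^2)+2\tau$.*

*Proof.* We have $g(w)=1+\sum_{r=1}^k(g(r)-g(r-1))\mathbf 1_{\{w\ge r\}}$ with non-negative coefficients, so $Eg(W)\le(1+D)Eg(Y)$. It therefore suffices to prove
$$
\frac k\lambda\,Eg(Y)\le8(1+\xi^2), \tag{7}
$$
since (6) then gives $D\le8\beta(1+\xi^2)+D/2+\tau$.

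Each ratio $\pi_w/Q_w=1-Q_{w+1}/Q_w$ is at most $1$ and at most $\log(Q_w/Q_{w+1})$. Thus
$$
Eg(Y)=1+\sum_{w=0}^{k-1}\frac{\pi_w}{Q_w}\le1+\min\Big\{k,\ \log\frac1{Q_k}\Big\}.
$$
If $k>2\lambda$, the left side of (7) is at most $2k^2/\lambda\le8\xi^2$. If $k\le2\lambda$, then (7) follows from the bound $Q_k\ge e^{-\xi^2}/4$, which we prove by the standard change of measure.

Let $Z$ be Poisson with mean $k$. For $0\le j<k$,
$$
\frac{P(Z=k-1-j)}{P(Z=k+j)}=\prod_{i=1}^j\Big(1-\frac{i^2}{k^2}\Big)\le1,
$$
which gives the classical inequality $P(Z\ge k)\ge1/2$. The likelihood ratio $L=e^{\lambda-k}(k/\lambda)^Y$ satisfies $EL^2=e^{\xi^2}$. By Cauchy–Schwarz,
$$
\tfrac14\le P(Z\ge k)^2=\big(E[L;Y\ge k]\big)^2\le e^{\xi^2}Q_k .\qquad∎
$$

**Lemma 3 (values above $k$).** *Suppose that, for a positive integer $m$,*
$$
E[Wu(W)]\le\lambda Eu(W+m)\quad\text{for all non-decreasing }u\ge0. \tag{8}
$$
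*Put $K=k+m+\lambda$.*

*(a) For $j=1,2$ we have $E[W^j;W\ge k]\le K^jP(W\ge k)$, and hence $E[W^jg(W)]\le K^jEg(W)$.*

*(b) If $\theta\ge6mk$, then $(m-1)E[W;W>\theta]\le4\lambda Q_k\,e^{-\theta/(2m)}$.*

*Proof.* (a) Taking $u(w)=(w-k-m)_+$ in (8) gives
$$
E[W^2;W\ge k]\le(k+m)E[W;W\ge k]+\lambda E(W-k)_+\le K\,E[W;W\ge k].
$$
If $P(W\ge k)>0$, the moments $\mu_j=E(W^j\mid W\ge k)$ therefore satisfy $\mu_1^2\le\mu_2\le K\mu_1$, so $\mu_j\le K^j$. This proves the first claim. The second follows because $g(W)$ is constant on $\{W\ge k\}$ and $W<K$ elsewhere.

(b) For $j\ge1$, taking $u=\mathbf 1_{[jm,\infty)}$ gives the recursion of [1]:
$$
jm\,P(W\ge jm)\le E[W;W\ge jm]\le\lambda P(W\ge(j-1)m).
$$
Let $n=\lfloor\theta/m\rfloor-1$, so that $n\ge\max(k,2)$. Iterating the recursion,
$$
E[W;W>\theta]\le\lambda P(W\ge nm)\le\lambda\frac{(\lambda/m)^n}{n!}=\lambda e^\lambda m^{-n}\pi_n\le\lambda e^\lambda m^{-n}Q_k .
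$$
Now use $(m-1)m^{-n}\le2^{-n}\le4\cdot2^{-\theta/m}$, together with $\lambda\le\theta/(6m)$ and $\log2-\frac16>\frac12$. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Discard the indices with $p_i=0$. As $p\le\varepsilon<1$, no remaining $X_i$ is independent of itself, so $i\in B_i$.

The sum $V_i=\sum_{j\notin B_i}X_j$ is independent of $X_i$, and $V_i\le W\le V_i+m$. For non-decreasing $u\ge0$ this gives
$$
E[X_iu(W)]\le p_iEu(V_i+m)\le p_iEu(W+m).
$$
Summing over $i$ proves (8). So Lemma 3 applies, with $K\le3mk$.

Fix $1\le r\le k$ and take $f$ from Lemma 1. By (2) and independence,
$$
1-\frac{P(W\ge r)}{Q_r}
=\sum_ip_iE\big[f(W+1)-f(V_i+1)\big]-\sum_iE\big[X_i\big(f(W)-f(V_i+1)\big)\big]. \tag{9}
$$
The first difference is a sum of $W-V_i$ increments $\Delta f(v)$ with $1\le v\le W$. When $X_i=1$, the second is a sum of $W-V_i-1$ increments with $1\le v<W$. By (3), each increment has modulus at most $g(W)/\lambda$. Also
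$$
\sum_ip_i(W-V_i)\le mpW,\qquad\sum_iX_i(W-V_i-1)=S.
$$
Taking the maximum over $r$, we obtain
$$
D\le\frac{mp}\lambda E[Wg(W)]+\frac1\lambda E[Sg(W)]. \tag{10}
$$
Since $S\le(m-1)W$ always, the hypothesis gives
$$
E(S\mid W)\le\delta W^2+(m-1)W\mathbf 1_{\{W>\theta\}}. \tag{11}
$$
By Lemma 3 and $g\le1/Q_k$,
$$
D\le\frac{mpK+\delta K^2}\lambda\,Eg(W)+4e^{-\theta/(2m)}.
$$
Thus (6) holds with $\beta=9m^2(p+\delta k)$ and $\tau=4e^{-\theta/(2m)}$.

It remains to compare $\beta$ with $\varepsilon$. Either $k\le2\lambda$ or $\xi^2\ge k-\lambda\ge1/2$. In both cases
$$
k(1+\xi^2)\le3(\lambda+k\xi^2)=3\lambda\big(1+\xi^2+\xi^3/\sqrt\lambda\big).
$$
Hence $16\beta(1+\xi^2)\le432\,\varepsilon\le1$, and Lemma 2 finishes the proof. ∎

**Proof of Theorem 2.** Since $W^s\le W+2$, (8) holds with $m=2$, and $K\le4k$. With $f$ from Lemma 1,
$$
1-\frac{P(W\ge r)}{Q_r}=\lambda E\big[f(W+1)-f(W^s)\big].
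$$
The difference inside the expectation is $-\Delta f(W+1)$ if $W^s=W+2$. It is $\Delta f(W)$ if $W^s=W$, in which case $W\ge1$ almost surely. Otherwise it is zero. By (3),
$$
D\le\delta_1Eg(W+1)+\delta_2E[Wg(W)].
$$
By (1), $\lambda Q_w\le(\lambda+w+1)Q_{w+1}\le2kQ_{w+1}$ for $w<k$. Hence $g(w+1)\le(2k/\lambda)g(w)$ for all $w\ge0$. Together with Lemma 3(a), this gives (6) with $\beta=4(\delta_1+\delta_2\lambda)$ and $\tau=0$. Apply Lemma 2. ∎

## 4. Removing the cubic term

This section is not needed for Theorems 1 and 2. The gain comes from the strict inequality $v<W$ for the increments in the second sum of (9).

**Proof of Theorem 3.** We first show that the function $f$ of Lemma 1 satisfies
$$
|\Delta f(v)|\le\frac{2g(w)}{w\wedge k}\qquad(1\le v<w). \tag{12}
$$
The computation (5), with the event $\{Y\ge v+1\}$ in place of $\{Y\ge v\}$, gives
$$
Q_{v+1}a_v+(1-Q_{v+1})b_v=\lambda\pi_v .
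$$
For $v\ge r$, (4) then yields $v|\Delta f(v)|\le1/Q_r$. Adding this to (3) and using (1),
$$
|\Delta f(v)|\le\frac2{(\lambda+r)Q_r}\le\frac2{\lambda Q_{r-1}}\qquad(v\ge r).
$$
Combined with (3) for $v<r$, this gives $|\Delta f(v)|\le2/(\lambda Q_{v\wedge(r-1)})$ for all $v\ge1$. If $v<w$ and $x=w\wedge k$, then $v\wedge(r-1)\le x-1$. Also $\lambda Q_{x-1}=E[Y;Y\ge x]\ge xQ_x$. This proves (12).

Now repeat the proof of Theorem 1, using (12) in the second sum of (9). The last term of (10) is replaced by $2E[Sg(W)/(W\wedge k)]$, with $0/0=0$. By (11), Lemma 3 and $\lambda\le k$,
$$
2E\Big[\frac{Sg(W)}{W\wedge k}\Big]\le\frac{2\delta K^2}k\,Eg(W)+8e^{-\theta/(2m)}.
$$
Here we used $W^2/(W\wedge k)\le K^2/k$ on $\{W<k\}$, and the first claim of Lemma 3(a) on $\{W\ge k\}$.

As $K\le3mk$, (6) holds with $\beta=18m^2(p+\delta\lambda)$ and $\tau=8e^{-\theta/(2m)}$. Apply Lemma 2. ∎

**Example.** Let $W$ count the 2-runs in a cycle of $n$ independent Bernoulli($q$) trials. Section 3 of [6] obtains the hypotheses of Theorem 1 with $m=3$, $\delta=C/(nq)$ and $\theta=cnq$. Suppose that $\lambda=nq^2\asymp1$. Theorem 1 then gives relative error $O(k^3/\sqrt n)$ for $k$ up to order $n^{1/6}$, and [6] remarks that this range may not be optimal. With the same input, Theorem 3 gives $O(k^2/\sqrt n)$ for $k$ up to order $n^{1/4}$.
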